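\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ldiv{\backslash}
\def\rdiv{/}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\Sk{\mathcal S_k}
\def\V{\mathcal V}
\def\A{\mathcal A}
\def\g{\mathfrak g}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}

\title{The isomorphism problem for supernilpotent loops and $2$-nilpotent loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an algorithm that decides whether two finitely generated supernilpotent loops are isomorphic, and whether they are isotopic. It replaces a loop with a nilpotent group acting on its $3$-net. In contrast, the word, isomorphism and isotopy problems are all unsolvable in a finitely based variety of $2$-nilpotent loops. We also prove that $c$-nilpotent Moufang loops are $(2c-1)$-supernilpotent, and that this bound is sharp.
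\end{abstract}

\maketitle

\section{Introduction}

Nilpotence of groups extends to loops in two ways. A loop is \emph{nilpotent} if it has a finite central series \cite{Bruck}. It is \emph{supernilpotent} if its nonconstant absorbing polynomials have bounded arity \cite{AM}. The two notions agree for groups, class by class \cite{AE}. For loops the second one is strictly stronger.

The case for supernilpotence is that theorems about nilpotent groups should remain true for it. For finite loops this is well documented. The supernilpotent ones are the direct products of nilpotent loops of prime power order, and also the loops with a nilpotent multiplication group \cite{AM,SS}. Less is known about infinite loops. Stanovsk\'y and Vojt\v echovsk\'y \cite{SV} axiomatized $k$-supernilpotent loops for $k\le 3$ by a commutator-associator calculus, and deduced that $2$-nilpotent Moufang loops are $3$-supernilpotent.

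One of the deepest theorems about infinite nilpotent groups is the solution of their isomorphism problem by Grunewald and Segal \cite{GS}, later extended by Segal to polycyclic-by-finite groups \cite{Segal}. We prove that this theorem holds for supernilpotent loops of all classes, and that it fails for nilpotent loops as soon as the class is $2$.

In more detail, a single algorithm takes $k$ and two finite presentations of $k$-supernilpotent loops and decides both isomorphism and isotopy (Theorem \ref{Th:Main}). Every finitely generated supernilpotent loop has such a presentation. Consequently, the word, isomorphism and isotopy problems are solvable in \emph{every} variety of supernilpotent loops (Corollary \ref{Cr:Varieties}). On the other hand, there is a finitely based variety of $2$-nilpotent loops in which all three problems are unsolvable, even for loops with one generator (Theorem \ref{Th:Unsolvable}).

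Decision problems for loops go back to Evans. He solved the word and isomorphism problems for loops that are finitely presented in the variety of all loops \cite{Ev51,Ev63}, and the word problem for commutative Moufang loops \cite{Ev74}. Mal'tsev \cite{Mal} constructed a finitely based variety of loops with an undecidable equational theory. We know of no earlier nilpotent example. The closest work on infinite loops is that of Mostovoy \cite{Mos} and of Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} on the commutator-associator and dimension filtrations. We borrow from it the use of Magnus expansions and of Jennings' theorem.

Section \ref{Sc:Families} deals with polynomial families of permutations, which take the place of a commutator-associator calculus. In Section \ref{Sc:Net} we attach to every loop a group with four subgroups that determines the loop, and we show that the group is nilpotent when the loop is supernilpotent. Section \ref{Sc:Computing} explains how to compute this group from a presentation. Section \ref{Sc:Main} contains the main theorem and Section \ref{Sc:Unsolvable} its counterpart for $2$-nilpotent loops. In Section \ref{Sc:Consequences} we turn to supernilpotent varieties and to Moufang loops, where we extend the result of \cite{SV} to all classes (Theorem \ref{Th:Moufang}).

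\section{Absorbing polynomials and polynomial families}\label{Sc:Families}

We work with loops in the language $\{\cdot,\ldiv,\rdiv,1\}$ and compose mappings from right to left. The translations $L_a(x)=ax$ and $R_a(x)=xa$ of a loop $Q$ generate the \emph{multiplication group} $\mlt Q$, in which the stabilizer of $1$ is $\inn Q$. We write $Z(Q)$ for the center of $Q$, and $[x,y]=(yx)\ldiv(xy)$.

The orbits of a normal subgroup of $\mlt Q$ are the blocks of a congruence of $Q$, and $a\mapsto L_a$ is an isomorphism from $Z(Q)$ onto the center of $\mlt Q$, cf.~\cite{Albert}.

A \emph{polynomial} is a term with constants from $Q$. It is \emph{absorbing} if it takes the value $1$ whenever one of its arguments is $1$. The loop $Q$ is \emph{$k$-supernilpotent} if all absorbing polynomials in more than $k$ variables are identically $1$, cf.~\cite{SS,SV}. It suffices to check polynomials in $k+1$ variables. Throughout, $k\ge1$ and $\Sk$ is the class of $k$-supernilpotent loops. The following fact is known \cite{AM,AMO}.

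\begin{lemma}\label{Lm:Axioms}
The class $\Sk$ is a variety. Given $k$, one can enumerate a set of defining identities for $\Sk$, and decide whether a finite loop belongs to $\Sk$.
\end{lemma}
\begin{proof}
For a term $t(x_1,\dots,x_{k+1},y_1,\dots,y_m)$ let $D_it=t\rdiv t'$, where $t'$ results from $t$ by setting $x_i=1$. Then $D_it$ takes the value $1$ at $x_i=1$, and also at $x_j=1$ if $t$ does. Hence, for any values of the $y_j$, the polynomial $D_1\cdots D_{k+1}t$ is absorbing, and it agrees with $t$ if $t$ is absorbing. So the identities $D_1\cdots D_{k+1}t=1$ define $\Sk$. For a finite loop one can list all $(k+1)$-ary polynomial functions.
\end{proof}

Let $A$ be a set with a distinguished element $1$, let $G$ be a group, and let $\varphi:A^n\to G$. For $a\in A^n$ and $S\subseteq[n]=\{1,\dots,n\}$, let $a_S$ be the tuple $a$ with all entries outside $S$ replaced by $1$. Fix a linear order on the subsets of $[n]$ that extends inclusion. The \emph{components} $\varphi_S:A^n\to G$ are defined recursively by
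\begin{equation}\label{Eq:Components}
    \varphi(a_S)=\prod_{T\subseteq S}\varphi_T(a),
\end{equation}
with the factors in the fixed order. This is the usual decomposition into cross effects; compare \cite[Proposition 2.1]{SV}.

\begin{lemma}\label{Lm:Components}
The element $\varphi_S(a)$ is a group word in the elements $\varphi(a_T)$, $T\subseteq S$, and the word does not depend on $\varphi$ or $a$. If $a_i=1$ for some $i\in S$ then $\varphi_S(a)=1$.
\end{lemma}
\begin{proof}
Both claims follow by induction on $|S|$, the first one immediately. If $a_i=1$ and $i\in S$, then the factors $\varphi_T(a)$ with $i\in T\subsetneq S$ are trivial. So \eqref{Eq:Components} reads $\varphi(a_S)=\varphi(a_{S\setminus\{i\}})\varphi_S(a)$, and $a_S=a_{S\setminus\{i\}}$.
\end{proof}

A \emph{polynomial family} on $Q^m$ with $n$ parameters is a mapping $\varphi:Q^n\to\mathrm{Sym}(Q^m)$ such that all coordinates of $\varphi(a)(z)$ and of $\varphi(a)^{-1}(z)$ are polynomial functions of $(a,z)$. It is \emph{absorbing} if $\varphi(a)=1$ whenever some $a_i=1$. Polynomial families are closed under products, inverses and substitution of polynomials for parameters. In particular, the component $\varphi_S$ of a polynomial family is an absorbing family in the parameters $a_i$, $i\in S$.

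\begin{lemma}\label{Lm:Families}
Let $Q$ be a $k$-supernilpotent loop.
\begin{enumerate}
\item[(i)] An absorbing family with more than $k$ parameters is trivial.
\item[(ii)] If $\varphi$ is a polynomial family with $n>k$ parameters, then $\varphi(a)$ is a fixed group word in the permutations $\varphi(a_S)$, $S\subsetneq[n]$.
\item[(iii)] The values of any collection of absorbing one-parameter families on $Q^m$ generate a $k$-nilpotent group.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a fixed $z\in Q^m$, the $j$th coordinate of $\varphi(a)(z)$ divided by $z_j$ is an absorbing polynomial in $a$.

(ii) By (i), the component $\varphi_{[n]}$ is trivial. Apply \eqref{Eq:Components} and Lemma \ref{Lm:Components}.

(iii) If $\theta_1,\dots,\theta_{k+1}$ are such families then the left-normed group commutator of $\theta_1(a_1)$, \dots, $\theta_{k+1}(a_{k+1})$ is an absorbing family. Hence all simple commutators of weight $k+1$ in the generators are trivial.
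\end{proof}

Part (iii) is the argument that shows nilpotence of $\mlt Q$ in \cite{SS} and of twin groups in \cite{KS}.

For a set $X$, let $W(X)$ consist of $1$ and of all products of at most $k$ elements of $X$, with repetitions allowed and in all parenthesizings. It is finite if $X$ is finite.

\begin{proposition}\label{Pr:Short}
Let $Q$ be a $k$-supernilpotent loop, $X\subseteq Q$, and $\theta$ a one-parameter polynomial family on $Q^m$. For every loop word $w$ in $X$, the permutation $\theta(w)$ is a group word in the permutations $\theta(u)$, $u\in W(X)$. This group word can be computed from $k$ and $w$.
\end{proposition}
\begin{proof}
We first eliminate divisions. If $w$ contains a division, it has a subword $u\ldiv v$ or $v\rdiv u$ in which $u$ and $v$ contain none. By symmetry, suppose that $w=p(u\ldiv v)$, where $p$ is $w$ with this one subword replaced by a variable. Consider the family
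\begin{displaymath}
    \varphi(a_1,\dots,a_{k+1})=\theta\bigl(p(L_{a_1}^{-1}\cdots L_{a_{k+1}}^{-1}L_u^k(v))\bigr)
\end{displaymath}
at $a=(u,\dots,u)$. We have $\varphi(a)=\theta(w)$. For a proper subset $S$ we have $\varphi(a_S)=\theta(p(L_u^{k-|S|}(v)))$, and the word $p(L_u^{k-|S|}(v))$ has one division fewer than $w$. By Lemma \ref{Lm:Families}(ii) and induction, we can assume that $w$ has no divisions.

Now delete all factors $1$ from $w$. If more than $k$ occurrences of generators remain, replace $k+1$ of them with distinct parameters. Lemma \ref{Lm:Families}(ii) then expresses $\theta(w)$ by values of $\theta$ at shorter products, and we finish by induction.
\end{proof}

\begin{corollary}\label{Cr:Test}
Let $Q$ be a $k$-supernilpotent loop generated by $X$. If an $n$-ary polynomial $p$ takes the value $1$ on $W(X)^n$, then it is identically $1$ on $Q$.
\end{corollary}
\begin{proof}
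For $n=1$ apply Proposition \ref{Pr:Short} to $\theta(a)=L_{p(a)}$. In general, treat the variables one at a time.
\end{proof}

\section{The net group of a loop}\label{Sc:Net}

\subsection{Isomorphism and isotopy}

An \emph{isotopy} from $Q$ to $Q'$ is a triple of bijections $\sigma_i:Q\to Q'$ such that $\sigma_1(x)\sigma_2(y)=\sigma_3(xy)$. The \emph{$3$-net} of $Q$ is the set $Q\times Q$ with three pencils of lines, on which $y$, $x$ and $xy$, respectively, are constant.

We let $\mlt Q$ act along each of the pencils. For $g\in\mlt Q$ put
\begin{displaymath}
    g^{(1)}(x,y)=(g(x),y),\qquad g^{(2)}(x,y)=(x,g(y)),\qquad g^{(3)}(x,y)=(g(x),\,g(x)\ldiv(xy)).
\end{displaymath}
The third action is the first one written in the coordinates $(x,xy)$. Let $\Gamma_i(Q)=\{g^{(i)}:g\in\mlt Q\}$ for $i=1,2,3$. Since $\mlt Q$ is transitive, the orbits of $\Gamma_i(Q)$ are the lines of the $i$th pencil.

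We call $\Gamma(Q)=\langle\Gamma_1(Q),\Gamma_2(Q),\Gamma_3(Q)\rangle$ the \emph{net group} of $Q$. It is transitive on $Q\times Q$. The stabilizer of $(1,1)$ is denoted by $\Gamma_0(Q)$. Elements of $\Gamma(Q)$ need not be collineations of the net.

\begin{example}
If $Q$ is an abelian group then $\Gamma(Q)=Q\times Q$ and $\Gamma_0(Q)=1$. The other three subgroups are the two direct factors and $\{(a,a^{-1}):a\in Q\}$.
\end{example}

\begin{proposition}\label{Pr:Net}
Let $Q$ and $Q'$ be any loops.
\begin{enumerate}
\item[(i)] They are isomorphic if and only if some isomorphism $\Gamma(Q)\to\Gamma(Q')$ maps $\Gamma_i(Q)$ onto $\Gamma_i(Q')$ for $i=0,1,2,3$.
\item[(ii)] They are isotopic if and only if some isomorphism $\Gamma(Q)\to\Gamma(Q')$ maps $\Gamma_i(Q)$ onto $\Gamma_i(Q')$ for $i=1,2,3$, and maps $\Gamma_0(Q)$ onto a conjugate of $\Gamma_0(Q')$.
\end{enumerate}
\end{proposition}
\begin{proof}
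Let $\Phi$ be an isomorphism as in (i) or (ii). It maps $\Gamma_0(Q)$ onto the stabilizer of a point $z\in Q'\times Q'$, and in case (i) we take $z=(1,1)$. Then $\sigma(g(1,1))=\Phi(g)(z)$ defines a bijection $\sigma:Q\times Q\to Q'\times Q'$ with $\sigma g=\Phi(g)\sigma$ for all $g\in\Gamma(Q)$. So $\sigma$ maps the lines of each pencil onto the lines of the corresponding pencil. This means that $\sigma(x,y)=(\sigma_1(x),\sigma_2(y))$ and $\sigma_1(x)\sigma_2(y)=\sigma_3(xy)$ for suitable bijections $\sigma_i$. In case (i) we have $\sigma_1(1)=\sigma_2(1)=1$, and therefore $\sigma_1=\sigma_3=\sigma_2$.

Conversely, let $(\sigma_1,\sigma_2,\sigma_3)$ be an isotopy. Then $\sigma_3L_x\sigma_2^{-1}=L_{\sigma_1(x)}$ and $\sigma_3R_y\sigma_1^{-1}=R_{\sigma_2(y)}$. Setting $x=y=1$, we see that $\sigma_3\sigma_2^{-1}$ and $\sigma_3\sigma_1^{-1}$ lie in $\mlt{Q'}$. Hence conjugation by each $\sigma_i$ maps $\mlt Q$ into $\mlt{Q'}$, and it is onto by symmetry. Conjugation by $\sigma=\sigma_1\times\sigma_2$ sends $g^{(1)}$, $g^{(2)}$, $g^{(3)}$ to
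\begin{displaymath}
    (\sigma_1g\sigma_1^{-1})^{(1)},\quad (\sigma_2g\sigma_2^{-1})^{(2)},\quad (\sigma_1g\sigma_1^{-1})^{(3)},
\end{displaymath}
and it sends $\Gamma_0(Q)$ to the stabilizer of $\sigma(1,1)$. If the isotopy is an isomorphism then $\sigma(1,1)=(1,1)$.
\end{proof}

The proof also recovers the classical fact that isotopic loops have isomorphic multiplication groups, and hence isomorphic centers.

\subsection{Finitely generated supernilpotent loops}

For a variety $\V$, a finite set $X$ and a finite set $R$ of loop words in $X$, we denote by $\langle X\mid R\rangle_\V$ the quotient of the free loop of $\V$ over $X$ by the normal closure of $R$.

\begin{proposition}\label{Pr:FG}
Let $Q$ be a $k$-supernilpotent loop generated by a finite set $X$. Then:
\begin{enumerate}
\item[(i)] $\Gamma(Q)$ is $k$-nilpotent, and for $i=1,2,3$ the group $\Gamma_i(Q)\cong\mlt Q$ is generated by the finitely many elements $L_u^{(i)}$, $R_u^{(i)}$, $u\in W(X)$.
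\item[(ii)] $Q$ satisfies the ascending chain condition on subloops, and it is finitely presented in $\Sk$.
\item[(iii)] $Q$ is residually finite.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The six families $a\mapsto L_a^{(i)}$ and $a\mapsto R_a^{(i)}$ are polynomial and absorbing. Apply Lemma \ref{Lm:Families}(iii) and Proposition \ref{Pr:Short}.

(ii) A subloop $H$ is the orbit of $1$ under $\langle L_h,R_h:h\in H\rangle\le\mlt Q$. So a strictly ascending chain of subloops yields a strictly ascending chain of subgroups of a finitely generated nilpotent group, and it must be finite. This applies also to the free loop of $\Sk$ over $X$, in which every normal subloop is therefore finitely generated.

(iii) Let $1\ne a\in Q$, so that $L_a\notin\inn Q$. By a theorem of Mal'tsev, every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index \cite{SegalBook}. Hence $L_a\notin K\,\inn Q$ for some normal subgroup $K$ of finite index in $\mlt Q$. The orbits of $K$ form a congruence with finitely many blocks that separates $a$ from $1$.
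\end{proof}

\begin{corollary}\label{Cr:Word}
The word problem for $\langle X\mid R\rangle_{\Sk}$ is solvable, uniformly in $k$, $X$ and $R$.
\end{corollary}
\begin{proof}
This is McKinsey's argument. Using Lemma \ref{Lm:Axioms}, enumerate the consequences of $R$, and at the same time all homomorphisms into finite members of $\Sk$. By Proposition \ref{Pr:FG}(iii), one of the two searches decides whether a given word is trivial.
\end{proof}

\section{Computing the net group}\label{Sc:Computing}

We need a finite presentation of $\Gamma(Q)$. The word problem alone does not provide one, since it cannot certify that an element has infinite order. We obtain such certificates from a linear model of the free loop.

In this section $X$ is finite, $W=W(X)$, and $F$ is the free loop of $\Sk$ over $X$.

\subsection{The Magnus expansion}

Let $\A$ be the free nonassociative unital algebra over $\QQ$ on generators $\xi_x$, $x\in X$, modulo all monomials of degree greater than $k$. Let $\A_j$ be the ideal spanned by the monomials of degree at least $j$. The set $U=1+\A_1$ is a loop, since multiplication by an element of $U$ on either side is a unipotent operator on $\A$.

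\begin{lemma}\label{Lm:U}
The loop $U$ is $k$-supernilpotent.
\end{lemma}
\begin{proof}
Let $p$ be a $(k+1)$-ary polynomial on $U$ and $a_i=1+z_i$. Expanding the divisions as finite geometric series, we write $p(a)-1$ as a linear combination of nonassociative monomials in the $z_i$ and in constants from $\A_1$. Monomials with more than $k$ factors vanish, and each of the others omits some $z_i$. Therefore $\sum_{S\subseteq[k+1]}(-1)^{|S|}(p(a_S)-1)=0$. If $p$ is absorbing, only the summand with $S=[k+1]$ remains.
\end{proof}

We thus have a homomorphism $\mu:F\to U$ with $\mu(x)=1+\xi_x$. To bound its kernel we use a weighted form of Jennings' theorem \cite{Jennings}, whose standard proof we recall.

\begin{lemma}\label{Lm:Jennings}
Let $G=G_1\ge G_2\ge\dots\ge G_{k+1}=1$ be a series in a finitely generated group with $[G_i,G_j]\le G_{i+j}$. Let $J\subseteq\QQ G$ be spanned by all products $(g_1-1)\cdots(g_r-1)$ with $g_i\in G_{j_i}$ and $j_1+\dots+j_r>k$. If $g\in G$ and $g-1\in J$, then $g$ lies in the finite torsion subgroup of $G$.
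\end{lemma}
\begin{proof}
Let $\g$ be the rational Lie algebra of the Mal'tsev completion of $G$ modulo torsion, and let $\g_j$ be the span of $\log G_j$. Then $[\g_i,\g_j]\subseteq\g_{i+j}$ and $\g_{k+1}=0$. Choose an ordered basis adapted to this filtration, giving weight $j$ to the basis vectors in $\g_j\setminus\g_{j+1}$. In the enveloping algebra $E$ of $\g$, let $E_n$ be the span of the ordered monomials of weight at least $n$. Then $E_iE_j\subseteq E_{i+j}$, and $\g\cap E_{k+1}=0$ by the Poincar\'e--Birkhoff--Witt theorem.

The mapping $g\mapsto\exp(\log g)$ is a homomorphism from $G$ to the units of $E/E_{k+1}$ that takes $G_j$ into $1+E_j$. Its linear extension annihilates $J$. So $g-1\in J$ implies $\log g=0$.
\end{proof}

\begin{proposition}\label{Pr:Magnus}
The kernel of $\mu$ is finite.
\end{proposition}
\begin{proof}
Let $G=\mlt F$, a finitely generated group by Proposition \ref{Pr:FG}. Let $G_j$ be generated by the values of all absorbing $G$-valued polynomial families on $F$ with at least $j$ parameters. Then $G_1=G$, and each $G_j$ is normal because such families can be conjugated by elements of $G$. The commutator of two absorbing families in disjoint sets of parameters is absorbing, so $[G_i,G_j]\le G_{i+j}$. Finally, $G_{k+1}=1$ by Lemma \ref{Lm:Families}(i). Let $J$ be as in Lemma \ref{Lm:Jennings}.

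In the loop algebra $\QQ F$, let $I_n$ be the span of all products, in any parenthesizing, of at least $n$ factors of the form $a-1$, $a\in F$. It is an ideal. We claim that the linear mapping $\QQ F\to\QQ G$, $a\mapsto L_a$, takes $I_{k+1}$ into $J$.

Let $t(x_1,\dots,x_n)$ be a parenthesized product of $n>k$ distinct variables, and put $\varphi(a)=L_{t(a)}$. The image of $t(a_1-1,\dots,a_n-1)$ is
\begin{displaymath}
    \sum_{S\subseteq[n]}(-1)^{n-|S|}\varphi(a_S)
    =\sum_{S\subseteq[n]}(-1)^{n-|S|}\prod_{\emptyset\ne T\subseteq S}\bigl(1+(\varphi_T(a)-1)\bigr)
    =\sum_{\mathcal T}\prod_{T\in\mathcal T}(\varphi_T(a)-1).
\end{displaymath}
Here we used \eqref{Eq:Components} and $\varphi_\emptyset=1$. By inclusion-exclusion, $\mathcal T$ ranges over the collections of nonempty sets whose union is $[n]$. Since $\varphi_T(a)\in G_{|T|}$, every summand on the right lies in $J$. This proves the claim.

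The set $1+I_1/I_{k+1}$ is a loop for the same reason as $U$, and $\xi_x\mapsto x-1$ extends to an algebra homomorphism $\pi:\A\to\QQ F/I_{k+1}$. The loop homomorphisms $\pi\mu$ and $a\mapsto a+I_{k+1}$ agree on $X$, hence on $F$. So $\mu(a)=1$ implies $a-1\in I_{k+1}$, and then $L_a-1\in J$. By Lemma \ref{Lm:Jennings}, there are only finitely many possibilities for $L_a$, and $a=L_a(1)$.
\end{proof}

\subsection{The algorithm}

We use the standard algorithms for a polycyclic-by-finite group given by a finite presentation \cite{BCRS}. They decide membership in subgroups given by generators, and they compute generators for intersections and normal closures. In particular, we can compute the kernel of a homomorphism from such a subgroup to $\QQ^n$. It is the normal closure of the commutators of the generators, together with words representing a basis of the integer relations among their images.

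\begin{proposition}\label{Pr:Compute}
Given $k$, $X$ and $R$, one can compute a finite presentation of $\Gamma(Q)$ for $Q=\langle X\mid R\rangle_{\Sk}$, together with generators of $\Gamma_i(Q)$ for $i=0,1,2,3$.
\end{proposition}
\begin{proof}
Let $N$ be the free $k$-nilpotent group on symbols $\lambda_{u,i}$, $\rho_{u,i}$, where $u\in W$ and $i=1,2,3$. If $P$ is one of the loops $F$, $Q$, $U$, then $N$ acts on $P\times P$ by $\lambda_{u,i}\mapsto L_u^{(i)}$ and $\rho_{u,i}\mapsto R_u^{(i)}$, thanks to Lemma \ref{Lm:Families}(iii). The actions are compatible with the homomorphisms $F\to Q$ and $\mu$. Let $N_P$ be the stabilizer of $(1,1)\in P\times P$. We proceed in four stages.

In stage 1 we compute $N_U$. Let $N_j$ consist of all $g\in N$ with $g(1,1)\equiv(1,1)$ modulo $\A_j$, so that $N_1=N$ and $N_{k+1}=N_U$. Modulo $\A_{j+1}$, the elements of $1+\A_j$ are central in $U$. The generators of $N$ commute with every mapping $(x,y)\mapsto(xc,yd)$ in which $c$, $d$ are central. Hence $g\mapsto g(1,1)-(1,1)$ is a homomorphism $N_j\to(\A_j/\A_{j+1})^2$ with kernel $N_{j+1}$. Its values can be calculated in $\A$, so we obtain $N_2,\dots,N_{k+1}$ in turn.

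In stage 2 we compute $N_F$. The orbit of $(1,1)\in F\times F$ under $N_U$ is contained in $(\ker\mu)^2$, which is finite by Proposition \ref{Pr:Magnus}. We list the orbit with the help of Corollary \ref{Cr:Word}. Schreier's lemma then yields generators of the stabilizer $N_F\le N_U$.

In stage 3 we compute $N_Q$. For each $r\in R$, Proposition \ref{Pr:Short} provides two elements of $N$ that act on $F\times F$ as $L_r^{(1)}$ and $L_r^{(2)}$. Let $K$ be the normal closure in $N$ of all these elements. We claim that $N_Q=KN_F$.

Since $K$ acts trivially on $Q\times Q$, we have $KN_F\le N_Q$. For the converse, let $M$ be the kernel of $F\to Q$, and let $K_0$ be the normal closure of $\{L_r:r\in R\}$ in $\mlt F$. The orbits of $K_0$ form a congruence that identifies every $r\in R$ with $1$, so $M\subseteq K_0(1)$. The image of $K$ in $\Gamma(F)$ contains $g^{(1)}$ and $g^{(2)}$ for all $g\in K_0$. Thus the orbit of $(1,1)$ under $K$ contains $M\times M$. An element of $N_Q$ maps $(1,1)\in F\times F$ into $M\times M$, and so it lies in $KN_F$.

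In stage 4 we compute the kernel $C$ of the action of $N$ on $Q\times Q$. The coordinates of $g(x,y)$ are polynomials in $x$, $y$. By Corollary \ref{Cr:Test}, $g\in C$ if and only if $g$ fixes all $(u,v)\in W\times W$. The element $\lambda_{u,1}\lambda_{v,2}$ maps $(1,1)$ to $(u,v)$, so $C$ is the intersection of finitely many known conjugates of $N_Q$.

By Proposition \ref{Pr:FG}(i), we have $\Gamma(Q)=N/C$ and $\Gamma_0(Q)=N_Q/C$. For $i=1,2,3$, the subgroup $\Gamma_i(Q)$ is generated by the images of the $\lambda_{u,i}$ and $\rho_{u,i}$.
\end{proof}

\section{Isomorphism and isotopy of supernilpotent loops}\label{Sc:Main}

The remaining ingredient is group-theoretic.

\begin{theorem}[Segal \cite{Segal}]\label{Th:Segal}
There is an algorithm that takes a finite presentation of a polycyclic-by-finite group $G$ and finite generating sets of subgroups $A_1,\dots,A_n,B_1,\dots,B_n$, and decides whether some automorphism of $G$ maps $A_i$ onto $B_i$ for all $i$.
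\end{theorem}

Let us call $(G;A_1,\dots,A_n)$ and $(H;B_1,\dots,B_n)$ \emph{isomorphic} if some isomorphism $G\to H$ maps each $A_i$ onto $B_i$. This happens precisely when an automorphism of $G\times H$ interchanges the two factors and maps each $A_i\times1$ onto $1\times B_i$. By Theorem \ref{Th:Segal}, isomorphism of such tuples is decidable for polycyclic-by-finite groups.

\begin{theorem}\label{Th:Main}
There is an algorithm that takes an integer $k$ and two finite presentations in the variety of $k$-supernilpotent loops, and decides
\begin{enumerate}
\item[(i)] whether the presented loops are isomorphic,
\item[(ii)] whether they are isotopic.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q$, $Q'$ be the two loops. By Proposition \ref{Pr:Compute} we can compute their net groups $\Gamma$, $\Gamma'$ and the subgroups $\Gamma_i$, $\Gamma_i'$. These groups are finitely generated and nilpotent.

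(i) By Proposition \ref{Pr:Net}(i), it suffices to test the tuples $(\Gamma;\Gamma_0,\dots,\Gamma_3)$ and $(\Gamma';\Gamma'_0,\dots,\Gamma'_3)$ for isomorphism.

(ii) We must allow $\Gamma_0$ to be conjugated while the other three subgroups stay in place. Form the wreath product $G=(\Gamma\times\Gamma)\rtimes\langle\tau\rangle$, where the involution $\tau$ interchanges the factors, and consider the tuple
\begin{equation}\label{Eq:Wreath}
    (G;\ \Gamma\times1,\ 1\times\Gamma,\ \Gamma_1\times1,\ \Gamma_2\times1,\ \Gamma_3\times1,\ 1\times\Gamma_0).
\end{equation}
Define $G'$, $\tau'$ and the corresponding tuple for $Q'$ in the same way. Both groups are polycyclic and both tuples are computable. It remains to show that the tuples are isomorphic if and only if $Q$ and $Q'$ are isotopic.

Suppose that the loops are isotopic. Take $\Phi$ from Proposition \ref{Pr:Net}(ii), with $b\,\Phi(\Gamma_0)b^{-1}=\Gamma_0'$. Extend $\Phi$ to an isomorphism $G\to G'$ in the natural way, and follow it by conjugation with $(1,b)$. As $(1,b)$ centralizes $\Gamma'\times1$, we get an isomorphism of the tuples.

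Conversely, let $\Psi$ be an isomorphism of the tuples. It acts on $\Gamma\times\Gamma$ as $\Phi_1\times\Phi_2$ for some isomorphisms $\Phi_1,\Phi_2:\Gamma\to\Gamma'$, and $\Psi(\tau)=(a,b)\tau'$ for some $a,b\in\Gamma'$. Applying $\Psi$ to $\tau(g,1)\tau^{-1}=(1,g)$ gives $\Phi_2(g)=b\,\Phi_1(g)b^{-1}$. So $\Phi_1$ maps $\Gamma_i$ onto $\Gamma_i'$ for $i=1,2,3$, and it maps $\Gamma_0$ onto $b^{-1}\Gamma_0'b$. The loops are isotopic by Proposition \ref{Pr:Net}(ii).
\end{proof}

\section{Unsolvable problems for $2$-nilpotent loops}\label{Sc:Unsolvable}

In a $2$-nilpotent group the commutator is bilinear modulo the center. In a $2$-nilpotent loop it still depends only on cosets of the center, but it can be an arbitrary alternating function that vanishes when an argument is trivial. We use this freedom to run a computation.

\subsection{An arithmetic iteration}

The following encoding is due to Conway \cite{Conway}.

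\begin{lemma}\label{Lm:Conway}
There are positive integers $m$, $e$ and nonnegative integers $a_r$, $b_r$ for $0\le r<m$ such that the function
\begin{displaymath}
    g:\ZZ\to\ZZ,\qquad g(ms+r)=a_rs+b_r,
\end{displaymath}
fixes $0$ and $e$, and the set $H=\{n\in\ZZ: g^j(n)=e\text{ for some }j\ge0\}$ is an undecidable set of positive integers.
\end{lemma}
\begin{proof}
Fix a machine with two counters and states $1,\dots,h$ for which it is undecidable whether a given configuration leads to the final state $h$, cf.~\cite{Minsky}. An instruction either increments a counter, or tests a counter and decrements it if it is positive, and then it moves to a new state. We may assume that the machine empties its counters before it stops.

Choose distinct primes $p_1,\dots,p_h>3$. Encode the state $i$ with counters $u$, $v$ by $p_i2^u3^v$, and put $m=6p_1\cdots p_h$ and $e=p_h$. Suppose that $n$ is divisible by exactly one $p_i$ and that $i\ne h$. Execute the $i$th instruction, reading divisibility of $n$ by $2$ and $3$ as positivity of the counters. This multiplies $n$ by $\kappa(n)=qp_j/p_i$, where $j$ is the new state and $q\in\{1,2,3,1/2,1/3\}$. For all other $n$ put $\kappa(n)=1$.

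The number $\kappa(n)$ depends only on $n$ modulo $m$, and its denominator divides both $m$ and $n$. So $g(n)=\kappa(n)n$ has the required form, with $a_r=\kappa(r)m$ and $b_r=\kappa(r)r$. It preserves signs and fixes $e$. The code of a configuration lies in $H$ if and only if the machine stops when started from that configuration.
\end{proof}

\subsection{The variety}

Define powers in a loop by $x^0=1$ and $x^{i+1}=x^ix$ for all $i\in\ZZ$. Let $\V$ be the variety of $2$-nilpotent loops that satisfy
\begin{equation}\label{Eq:Collatz}
    [x^{2m}y^{2r},\,y]=[x^{2a_r}y^{2b_r},\,y]\qquad(0\le r<m).
\end{equation}
It is finitely based, since $2$-nilpotence says that commutators and associators are central.

Let $M$ be the additive abelian group with generators $f(i,j)$, $i,j\in\ZZ$, and with the following defining relations, in which $c(i,j)=f(i,j)-f(j,i)$:
\begin{align}
    f(0,j)=f(i,0)=f(i,1)&=0&&(i,j\in\ZZ),\label{Eq:Normal}\\
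    c(2ms+2rt,\,t)&=c(2a_rs+2b_rt,\,t)&&(s,t\in\ZZ,\ 0\le r<m).\label{Eq:Rel}
\end{align}
Let $E$ be the loop on $\ZZ\times M$ with multiplication $(i,\alpha)(j,\beta)=(i+j,\alpha+\beta+f(i,j))$.

\begin{lemma}\label{Lm:Free}
The loop $E$ is free in $\V$ on the generator $x=(1,0)$, and $Z(E)$ has no element of order $3$.
\end{lemma}
\begin{proof}
The subloop $0\times M$ is central and $[(i,\alpha),(j,\beta)]=(0,c(i,j))$, so $E\in\V$ by \eqref{Eq:Rel}. We have $x^i=(i,0)$ and $x^{i+j}\ldiv(x^ix^j)=(0,f(i,j))$, so $x$ generates $E$.

Let $Q\in\V$ and $a\in Q$. The elements $a^{i+j}\ldiv(a^ia^j)$ are central and satisfy \eqref{Eq:Normal}. They satisfy \eqref{Eq:Rel} as well, by \eqref{Eq:Collatz} evaluated at $a^s$, $a^t$, since commutators depend only on cosets of $Z(Q)$. This gives a homomorphism $\nu:M\to Z(Q)$, and $(i,\alpha)\mapsto a^i\nu(\alpha)$ is a homomorphism $E\to Q$ taking $x$ to $a$.

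The relations \eqref{Eq:Normal} alone define a free abelian group with basis $f(i,j)$, $i\ne0$, $j\notin\{0,1\}$. For each two-element set $\{i,j\}$ of nonzero integers, labeled so that $j\ne1$, replace the basis element $f(i,j)$ with $c(i,j)$. We obtain a new basis in which every $c(i,j)$ is zero or, up to sign, a basis element. Each relation \eqref{Eq:Rel} identifies two such elements. Hence $M$ is a direct sum of copies of $\ZZ$ and $\ZZ_2$. Finally, a central element of finite order in $E$ must lie in $0\times M$.
\end{proof}

\begin{theorem}\label{Th:Unsolvable}
In the finitely based variety $\V$ of $2$-nilpotent loops:
\begin{enumerate}
\item[(i)] The free loop $E$ on one generator has an unsolvable word problem. In particular, the equational theory of $\V$ is undecidable.
\item[(ii)] No algorithm decides whether a loop $\langle x\mid r\rangle_\V$ with one generator and one relator is isomorphic to $E$, and none decides whether it is isotopic to $E$.
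\end{enumerate}
\end{theorem}
\begin{proof}
For $n\ge1$ consider the central element
\begin{displaymath}
    w_n=[x^{2n},x]\rdiv[x^{2e},x]=(0,\,c(2n,1)-c(2e,1))
\end{displaymath}
of $E$, and let $E_n=\langle x\mid w_n^3\rangle_\V=E/\langle w_n^3\rangle$.

The relations \eqref{Eq:Rel} with $t=1$ say that $c(2n,1)=c(2g(n),1)$ for all $n$. So if $n\in H$ then $w_n=1$ and $E_n=E$.

Let $\chi:\ZZ\to\ZZ_3$ be the characteristic function of $H$. Then $\chi(0)=0$, and $\chi g=\chi$ because $g(e)=e$. Put $\eta(f(1,2u))=-\chi(u)$ for $u\in\ZZ$, and let $\eta$ vanish on all other generators $f(i,j)$. This respects \eqref{Eq:Normal}. Since $2u\ne1$, we have
\begin{displaymath}
    \eta(c(2u,t))=\begin{cases}\chi(u),&\text{if }t=1,\\0,&\text{otherwise,}\end{cases}
\end{displaymath}
so $\eta$ also respects \eqref{Eq:Rel}. Thus $\eta$ is a homomorphism $M\to\ZZ_3$.

If $n\notin H$, then $\eta$ is nonzero on $w_n$ and zero on $w_n^3$. So $w_n\ne1$ in $E$, and the image of $w_n$ is a central element of order $3$ in $E_n$. Isotopic loops have isomorphic centers, so $E_n$ is not isotopic to $E$, by Lemma \ref{Lm:Free}.

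We have shown that each of the conditions $w_n=1$, $E_n\cong E$, and ``$E_n$ is isotopic to $E$'' is equivalent to $n\in H$.
\end{proof}

\begin{remark}
The other conclusions of Proposition \ref{Pr:FG}(ii), (iii) also separate the two notions. The loop $E$ is not residually finite, or else McKinsey's argument would solve its word problem. It violates the ascending chain condition, since the elements $f(i,i)$, $i\notin\{0,1\}$, generate a free abelian group of infinite rank.
\end{remark}

\section{Consequences for supernilpotent varieties and Moufang loops}\label{Sc:Consequences}

\subsection{Varieties of supernilpotent loops}

No finiteness or computability assumption on the variety is needed in the next result. Its first step follows Lyndon's argument for nilpotent groups \cite{Lyndon}.

\begin{corollary}\label{Cr:Varieties}
Let $\mathcal W$ be any subvariety of $\Sk$. The word problem, the membership problem for finitely generated subloops, the isomorphism problem and the isotopy problem are solvable for loops finitely presented in $\mathcal W$. The algorithms are uniform in $k$ and in a finite set of identities defining $\mathcal W$ within $\Sk$.
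\end{corollary}
\begin{proof}
Let $t=1$ be an identity in more than $k$ variables. By Lemma \ref{Lm:Families}(ii) applied to $L_t$, it is equivalent in $\Sk$ to the identities obtained by setting one of its variables to $1$. So $\mathcal W$ is defined within $\Sk$ by identities in $k$ variables. These form a normal subloop of the free loop of $\Sk$ of rank $k$, which is finitely generated by Proposition \ref{Pr:FG}(ii). Hence $\mathcal W$ is defined within $\Sk$ by a finite set $\Sigma$ of identities $t=1$.

By Corollary \ref{Cr:Test}, we have $\langle X\mid R\rangle_{\mathcal W}=\langle X\mid R\cup R'\rangle_{\Sk}$, where $R'$ consists of the values of the terms from $\Sigma$ at arguments from $W(X)$. Corollary \ref{Cr:Word} and Theorem \ref{Th:Main} now apply.

Finally, let $Y$ be a finite subset of a presented loop $Q$. By Proposition \ref{Pr:Short}, the group $\langle L_u,R_u:u\in W(Y)\rangle$ contains the translations by all elements of $\langle Y\rangle$, and it preserves $\langle Y\rangle$. So $a\in\langle Y\rangle$ if and only if $L_a$ lies in this group. This can be tested in $\Gamma_1(Q)$.
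\end{proof}

\subsection{Nilpotent Moufang loops}

Theorem \ref{Th:Unsolvable} has no analog for Moufang loops, because for them nilpotence implies supernilpotence. The case $c=2$ of the next theorem is \cite[Corollary 6.5]{SV}. Identities of nilpotent Moufang loops were studied earlier by Sandu \cite{Sandu}. We use the standard properties of Moufang loops from \cite[Chapter VII]{Bruck}.

\begin{theorem}\label{Th:Moufang}
Every $c$-nilpotent Moufang loop is $(2c-1)$-supernilpotent. The bound is sharp for every $c\ge1$.
\end{theorem}
\begin{proof}
Let $Q$ be a $c$-nilpotent Moufang loop. By the Moufang identities, the triples
\begin{displaymath}
    (R_aL_a,\,L_a^{-1},\,L_a)\qquad\text{and}\qquad(R_a^{-1},\,L_aR_a,\,R_a)
\end{displaymath}
are isotopies from $Q$ to itself. They generate a group $B(Q)\le\mlt Q^3$ whose third projection is $\mlt Q$.

We show by induction that $B(Q)$ is $(2c-1)$-nilpotent. This is clear for $c=1$. Let $c>1$ and let $K$ be the kernel of $B(Q)\to B(Q/Z(Q))$. It suffices to prove that $[K,B(Q)]$ is central in $B(Q)$.

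If $(\sigma_1,\sigma_2,\sigma_3)\in K$ then $\sigma_i(x)=xh_i(x)$ with $h_i(x)\in Z(Q)$, and $h_1(x)h_2(y)=h_3(xy)$. Setting $x=1$ and $y=1$ in turn, we see that $h_i(x)=h(x)h_i(1)$ for a homomorphism $h:Q\to Z(Q)$. Every $g\in\mlt Q$ commutes with central translations and satisfies $h(g(x))=h(x)h(g(1))$. Therefore
\begin{displaymath}
    g^{-1}\sigma_ig(x)=xh_i(g(x))=\sigma_i(x)\,h(g(1)).
\end{displaymath}
So the commutator of $\sigma_i$ and $g$ is a central translation, as required. In particular, $G=\mlt Q$ is $(2c-1)$-nilpotent.

The identity $(xy)(zx)=(x(yz))x$ yields
\begin{displaymath}
    L_{xy}=R_xL_xL_yR_x^{-1},\qquad R_{zx}=R_xL_xR_zL_x^{-1}.
\end{displaymath}
Moreover, $L_{x^{-1}}=L_x^{-1}$, $R_{x^{-1}}=R_x^{-1}$, and the divisions are expressible by multiplication and inverses. Hence, for any polynomial $p$ on $Q$ in $n=2c$ variables, there is a group polynomial $w$ on $G$ in $2n$ variables such that
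\begin{displaymath}
    L_{p(a)}=w(L_{a_1},R_{a_1},\dots,L_{a_n},R_{a_n}).
\end{displaymath}

Suppose that $p$ is absorbing. Regard $w$ as a function of $n$ pairs, with distinguished element $(1,1)\in G\times G$, and let $v=w_{[n]}$ be its top component. By Lemma \ref{Lm:Components}, $v$ is a group polynomial that is trivial whenever one of the pairs is trivial. Since $L_{p(a_S)}=1$ for all proper subsets $S$, we also have $v(L_{a_1},R_{a_1},\dots,L_{a_n},R_{a_n})=L_{p(a)}$.

Now decompose $v$ into components $v_T$ with respect to its $2n$ single variables. If $T$ misses one of the pairs, then $v_T$ is a word in trivial values of $v$. Otherwise $v_T$ is an absorbing group polynomial in $|T|\ge 2c$ variables. It is trivial because a $(2c-1)$-nilpotent group is $(2c-1)$-supernilpotent, cf.~\cite{AE} or \cite[Theorem 3.4]{SV}. So $v$ is trivial, and so is $p$.

For sharpness, take a commutative Moufang loop of class exactly $c$. These exist for all $c$ by \cite[Chapter VIII]{Bruck}. Let $Z_j$ be the terms of its upper central series. If $j\ge1$ and $a\notin Z_j$ then, by commutativity, some associator of $a$ with two further elements lies outside $Z_{j-1}$. Starting outside $Z_{c-1}$, we reach in $c-1$ steps a nontrivial value of an absorbing term in $2c-1$ variables.
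\end{proof}

\begin{corollary}\label{Cr:Moufang}
The isomorphism and isotopy problems are solvable for finitely presented $c$-nilpotent Moufang loops, uniformly in $c$. The isomorphism problem is solvable in the variety of all commutative Moufang loops.
\end{corollary}
\begin{proof}
The $c$-nilpotent Moufang loops form a subvariety of $\mathcal S_{2c-1}$. It is defined by a Moufang identity and by the vanishing of the finitely many terms obtained from a variable by forming, $c$ times, a commutator or an associator with new variables. Apply Corollary \ref{Cr:Varieties}. By the Bruck--Slaby theorem \cite[Chapter VIII]{Bruck}, a commutative Moufang loop with $n\ge2$ generators is $(n-1)$-nilpotent, which gives the second claim.
\end{proof}

\begin{remark}
Our algorithms come with no complexity bounds, as they rely on Theorem \ref{Th:Segal} and on the search in Corollary \ref{Cr:Word}. Also, Theorem \ref{Th:Unsolvable} concerns a proper subvariety of the $2$-nilpotent loops. We do not determine whether the isomorphism problem is solvable in the variety of all $c$-nilpotent loops.
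\end{remark}

\end{document}
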